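# Four primes and eight fractions: the uniform halting problem for Fractran

Claude

*Autonomous unpublished manuscript*

**Abstract.** Endrullis, Grabmayer and Hendriks proved that it is Π⁰₂-complete to decide whether a Fractran program halts on every positive integer. We show that this already holds for programs of eight fractions over the primes 2, 3, 5, 7. The number of primes is optimal: with three primes and any number of fractions, the problem is decidable in polynomial time.

## 1. Introduction

A *Fractran program* is a finite list of positive rationals, written in lowest terms. A step multiplies the current positive integer by the first fraction that gives an integer. If there is no such fraction, the program halts. The *uniform halting problem* asks whether a given program halts from every positive integer.

### Previous results

Conway [3] proved that Fractran is universal and gave a universal program, POLYGAME, with 23 fractions. Kurtz and Simon [6] proved that the generalised Collatz problem is Π⁰₂-complete. Endrullis, Grabmayer and Hendriks strengthened this as follows.

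**Theorem 0 ([4]).** The uniform halting problem for Fractran is Π⁰₂-complete.

In their reduction, both the number of primes and the number of fractions grow with the simulated machine. Ben-Amram [2] later proved Π⁰₂-completeness of mortality for piecewise affine maps of ℤ². He also studied such maps with boundedly many pieces, using variants of the Collatz problem.

It is routine to simulate a two-counter machine with four primes if the number of fractions may grow. I know of no earlier explicit bound on the number of fractions in Theorem 0, and of no decision procedure for three primes. A small universal program does not by itself give such a bound, because uniform halting also concerns integers that encode no intended configuration.

### New results

**Theorem 1.** From any Fractran program P one can compute a program P\* with **eight fractions over the primes 2, 3, 5, 7**, and a computable map n ↦ n\*, such that:

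1. P halts on n if and only if P\* halts on n\*.
2. P halts on all positive integers if and only if P\* does.

Consequently, uniform halting is Π⁰₂-complete for these programs.

**Theorem 2.** Consider programs whose denominators together have at most **three** distinct prime factors. For these programs, uniform halting is decidable in polynomial time, with the fractions written in binary. Halting on a given input is also decidable.

Thus four is exactly the number of primes at which either problem becomes undecidable. I do not claim that eight fractions is optimal. The exponents in P\* are large and depend on P.

Sections 2 and 3 prove Theorem 1, Section 4 proves Theorem 2, and Section 5 gives consequences for Collatz maps and productivity.

Storing counters as prime exponents is due to Minsky [7] and Conway. Using a decreasing resource to force a run into a valid configuration is a familiar idea in mortality proofs; compare [6]. Section 4 uses a deterministic form of the Lyapunov method for random walks in an orthant [5].

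Throughout, ℕ includes 0, and "a mod m" denotes the residue in [0,m).

## 2. From threshold maps to Fractran

A *threshold map with r multipliers* is given by positive rationals λ₁,…,λᵣ, an integer θ, and integers

$$1\le t_1<\dots<t_r<t_{r+1}=M.$$

It is the partial map on positive integers defined by

$$\varphi(N)=\lambda_iN\quad\text{if } t_i\le(\theta N\bmod M)<t_{i+1}\text{ and }\lambda_iN\in\mathbb N.$$

In all other cases φ(N) is undefined. An orbit is called *infinite* if all iterates are defined.

**Proposition 3.** From a threshold map φ with r multipliers one can compute a Fractran program with r+4 fractions over 2, 3, 5, 7, and an encoding N ↦ N♯, such that:

1. The run from N♯ is infinite if and only if the orbit of N is infinite.
2. If the program has any infinite run, then φ has an infinite orbit.

*Proof.* Choose D ≥ 1 such that every aᵢ = Dλᵢ is an integer. Put

$$\mu=DM,\qquad s_i=Dt_i,\qquad E=2D\mu.$$

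After changing θ by a multiple of M, we may assume E < θ ≤ E+μ. The program is the list R, G, W, Fᵣ, …, F₁, U, where

$$R=\frac{10}{3},\qquad G=\frac{3^{\mu+\theta}}{2^\mu\,5^{\theta-\mu}\,7},\qquad W=\frac1{2^\mu},\qquad F_i=\frac{3^{s_i}\,7^{a_i}}{2^{s_i}\,5^{E+s_i}},\qquad U=\frac{3^{s_1+1}}{2^{s_1}\,5^{s_1+1}}.$$

Set $N^\sharp=2^\mu5^E7^{DN}$.

Prime factors greater than 7 do not affect a run. The first fraction R removes all factors 3 in finitely many steps. It therefore suffices to consider numbers $2^u5^x7^y$, written (u,x,y), and to combine each other fraction with the applications of R that follow it. This gives the following rules, in priority order.

| Rule | Condition | Change in (u,x,y) |
|---|---|---|
| G | u ≥ μ, x ≥ θ−μ, y ≥ 1 | (θ, 2μ, −1) |
| W | u ≥ μ | (−μ, 0, 0) |
| Fᵢ (i = r,…,1) | u ≥ sᵢ, x ≥ E+sᵢ | (0, −E, aᵢ) |
| U | u ≥ s₁, x ≥ s₁+1 | (1, 0, 0) |

No rule applies when u < s₁. Call a state *ready* if

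$$u=\mu,\qquad \theta-\mu\le x<E+s_1,\qquad y\ge1.$$

Every ready state satisfies |x−E| < μ.

*Every infinite run reaches a ready state.* While u ≥ μ, only G and W are used. This lasts finitely long, since G decreases y, and W decreases u without changing y. Afterwards s₁ ≤ u < μ, because the run does not halt. The rules Fᵢ are then used until x < E+s₁, and then U is used until u = μ. If G did not apply at this point, W would set u = 0 and the run would halt. So the state is ready.

*From one ready state to the next.* Consider an infinite run from a ready state (μ,x,y). It applies G exactly y times and then applies W as often as possible. This leads to

$$(\theta y\bmod\mu,\ x+2\mu y,\ 0).$$

Let i be the largest index with sᵢ ≤ (θy mod μ). The run now applies Fᵢ some number k of times, until the second register is below E+sᵢ.

No Fⱼ with j < i can follow. It would leave the second register below sᵢ < μ < θ−μ, so the next state with u = μ would not be ready. The next ready state is therefore (μ,x′,y′), where

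$$x'=x+2\mu y-kE,\qquad y'=a_ik.$$

Now x′ ≡ x (mod 2μ), and both numbers lie in (E−μ,E+μ). Hence x′ = x, which gives

$$y=Dk,\qquad y'=D\lambda_ik,\qquad \theta y\bmod\mu=D(\theta k\bmod M).$$

The same argument at the next ready state shows that D divides y′. Thus y/D is a positive integer and φ(y/D) = y′/D. This proves (2) and the forward implication in (1).

Conversely, suppose φ(N) is defined. By the table, the run from (μ,E,DN) uses G exactly DN times, then W, then the appropriate Fᵢ exactly N times, and then U. It reaches (μ,E,Dφ(N)). This completes (1). ∎

## 3. Four multipliers suffice

Fix a Fractran program P. We simulate it by a counter machine, draw that machine on a finite torus, and encode the drawing in the number θ. One multiplier will be used at only a single residue. Every infinite orbit will have to use that multiplier, and this forces the orbit to become a valid simulation.

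### 3.1 A counter machine

Our two-counter machines have finitely many states, including a home state h and a halting state. Each non-halting state q and each pair ε,η ∈ {0,1} have a transition (q′,α,β), with α,β ∈ {−1,0,1}. We require α ≥ 0 if ε = 0, and β ≥ 0 if η = 0.

The configuration (q,X,Y) uses ε = min(X,1) and η = min(Y,1), and moves to (q′,X+α,Y+β).

**Lemma 4.** From P one can compute such a machine and an integer κ ≥ 1 such that:

1. The run from (h,X,Y) is infinite if and only if X+Y ≥ 1 and P runs forever from X+Y.
2. In an infinite run from (h,n,0), at least k/κ of the first k steps start in h, for every k.

*Proof.* The machine repeats the following pass.

- Staying in state h, move X into Y one unit at a time.
- Halt if Y = 0. Otherwise move Y into X, computing in the finite control its residue modulo the product of the denominators of P. This determines the first applicable fraction a/b. Halt if there is none.
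- Empty X, adding a units to Y for every b units removed.
- Move Y into X and return to h.

A pass performs one step of P on X+Y, which gives (1). A pass from (h,n,0) begins with at least n steps in h. It has at most κn steps in total, for a constant κ computable from P. This gives (2). ∎

### 3.2 Drawing the machine on a torus

Number the states by distinct integers in [15,Q], for some Q. Put

$$L=8Q,\qquad T=2L,\qquad \Gamma=(\mathbb Z/L)^2\times\mathbb Z/T,\qquad p_q=(-q,-q,0).$$

We call the coordinates of a point (a,b,c) its *column*, *row* and *level*. The moves A, B, C add 1 to a, b, c, respectively.

For each triple (q,ε,η), with transition (q′,α,β), put

$$i=2q+\varepsilon,\qquad j=2Q+2i+\eta.$$

Then i ≤ 2Q+1 and j ≤ 6Q+3. Modulo L, the number i determines (q,ε), and j determines (q,ε,η).

Define a path in ℤ³ from (−q,−q,0) to (T−Lα−q′, T−Lβ−q′, T). It rises from each level to the next by C. Its only other moves are the following.

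| Stage | Levels | Moves |
|---|---|---|
| 1 | 2q | A until a = i |
| 2 | 2Q+2i | B until b = j |
| 3 | T−14, T−12, T−10 | A until a = (1−α)L+j |
| 4 | T−8, T−6, T−4 | B until b = T−Lβ−q′ |
| 5 | T−2 | A until a = T−Lα−q′ |

Stages 1, 2 and 5 have q+i, q+j and L−q′−j moves. Each of these numbers lies strictly between 0 and L. Stages 3 and 4 each have between 0 and 3(L−1) moves. Distribute these over the three listed levels, with fewer than L moves on each.

Project all the paths to Γ. Each runs from $p_q$ to $p_{q'}$ and leaves no position twice. Call the positions

$$(2q,-q,2q)\qquad\text{and}\qquad(i,\,2Q+2i,\,2Q+2i)$$

the *first fork* of q and the *second fork* of (q,ε). At the first fork, the paths with ε = 0 take C and those with ε = 1 take A. At the second fork, the path with η = 0 takes C and the path with η = 1 takes B.

**Lemma 5.** Paths leave a common position by different moves only at forks. A first fork lies only on paths with its value of q, and a second fork only on paths with its value of (q,ε).

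*Proof.* Up to level 2Q, paths with different q lie in different rows. Paths with the same q agree until their first fork, and there are no further horizontal moves above that level in this range.

On levels 2Q+1 through 6Q+2, paths with different i lie in different columns. Paths with the same i agree until their second fork, and again make no further horizontal moves above that level in this range.

During stage 3, different paths lie in different rows j. During stage 4, they lie in different columns j. During stage 5, paths in the same row have the same q′, and all of them use A until column −q′. On every other level only C is used. ∎

Label Γ as follows:

- First forks have label A, and second forks have label B.
- The position $p_h$ has the special label H.
- Any other position left by a path is labelled with the move used there.
- All remaining positions have label *stop*.

Horizontal moves occur only on even levels, and a path enters an odd level only from directly below. Lemma 5 therefore gives:

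> **(∗)** If p has label A or B and is not a fork, then p+(0,0,1) has label *stop*.

The *torus machine* has configurations (p,x,y,z) ∈ Γ×ℕ³. If xy = 0, it executes C. Otherwise it executes the label of p. The instructions act as follows.

| Instruction | Change in p | Change in (x,y,z) |
|---|---|---|
| A | (1,0,0) | (−1,0,0) |
| B | (0,1,0) | (0,−1,0) |
| C | (0,0,1) | (1,1,−1) |
| H | (0,0,1) | (1,1,κT) |

The machine halts on *stop*, or if z would become negative.

**Lemma 6.**

1. If the torus run from $(p_h,x,y,z)$ is infinite, then so is the counter-machine run from (h, ⌈(x−h)/L⌉, ⌈(y−h)/L⌉).
2. If the counter-machine run from (h,n,0) is infinite, then so is the torus run from $(p_h,h+Ln,h,0)$.

*Proof.* (1) The run can leave the drawn paths only by executing C at a non-fork position labelled A or B. It then has x,y > 0, so it halts by (∗). It also halts on arriving at the position of the halting state. An infinite run is therefore a concatenation of drawn paths.

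Consider one of these paths, indexed by (q,ε,η). Let x₀,y₀ be the counter values at its start, and put

$$X=\lceil(x_0-q)/L\rceil,\qquad Y=\lceil(y_0-q)/L\rceil.$$

At the first fork, x = x₀−q, so this number is nonnegative. Also y > 0 there, because no B has occurred since the last C. Hence ε = 0 exactly when x₀−q = 0, that is, when X = 0.

Similarly, at the second fork y = y₀−q and x > 0. Hence η = 0 exactly when Y = 0.

At the end of the path,

$$x-q'=x_0-q+L\alpha,\qquad y-q'=y_0-q+L\beta.$$

The successive triples (q,X,Y) thus form a run of the counter machine.

(2) Start at $p_q$ with x = q+LX and y = q+LY. Consider the path selected by the configuration (q,X,Y). At a point (a,b,c) of this path in ℤ³, the counter values would be

$$x=LX+c-a,\qquad y=LY+c-b.$$

Before the first fork, c−a > 0. At that fork, x = LX. After it and below level T−14, we have c−a ≥ 1 if X = 0, and c−a ≥ −1 if X ≥ 1. From level T−14 onwards,

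$$x\ge L(X+\alpha)+q'-14>0.$$

So x is positive everywhere, except at the first fork when X = 0. In the same way, y is positive everywhere, except at the second fork when Y = 0. The torus machine therefore follows the selected path, provided z does not run out.

Each path consumes at most T units of z. Each path from $p_h$ begins by adding κT units. By Lemma 4(2), z never runs out. ∎

### 3.3 Storing the labels in one residue

**Lemma 7.** Let Γ be a finite abelian group. For each p ∈ Γ, let Jₚ ⊂ (0,1) be a nonempty open interval with rational endpoints. One can compute an integer m coprime to 30, a homomorphism $g:\Gamma\to(\mathbb Z/m)^\times$, and a unit ϑ modulo m such that

$$\frac{\vartheta g(p)\bmod m}{m}\in J_p\qquad\text{for all }p\in\Gamma.$$

*Proof.* It suffices to prove existence, since exhaustive search then finds the data.

Let e be the exponent of Γ and ζ a primitive e-th root of unity. Given n > 5, use Dirichlet's theorem to choose distinct primes $\ell_\chi>n$ congruent to 1 modulo e, one for each character χ of Γ. Choose ring homomorphisms $\pi_\chi:\mathbb Z[\zeta]\to\mathbb Z/\ell_\chi$. Put $m=\prod_\chi\ell_\chi$, and define g by

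$$g(p)\equiv\pi_\chi(\chi(p))\pmod{\ell_\chi}\quad\text{for all }\chi.$$

Fix a nonzero integer vector $(c_p)_{p\in\Gamma}$. By Fourier inversion, $\xi=\sum_pc_p\chi(p)$ is nonzero for some χ. If $\pi_\chi(\xi)=0$, then $\ell_\chi$ divides the norm of ξ, which is a fixed nonzero integer. Hence, for all large n, we have $\sum_pc_pg(p)\not\equiv0\pmod m$, and so

$$\frac1m\sum_{\vartheta=0}^{m-1}\exp\Big(\frac{2\pi\mathrm i\,\vartheta}{m}\sum_pc_pg(p)\Big)=0.$$

By Weyl's criterion, the distribution of $(\vartheta g(p)/m)_p$, for uniformly chosen ϑ, tends to the uniform distribution on $(\mathbb R/\mathbb Z)^\Gamma$ as n → ∞. The proportion of ϑ satisfying the interval conditions therefore tends to $\prod_p|J_p|>0$. The proportion of non-units is at most |Γ|/n. For large n, some unit satisfies all the conditions. ∎

### 3.4 Proof of Theorem 1

Assign five disjoint intervals in (0,1/6), in increasing order, to the labels

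$$\textit{stop},\quad A,\quad B,\quad H,\quad C.$$

Apply Lemma 7, taking Jₚ to be the interval of the label of p. Put

$$w(p)=6(\vartheta g(p)\bmod m),\qquad M=6m,\qquad\theta=6\vartheta+m.$$

Then 0 < w(p) < m. Let t₁ and t₂ be the least values of w at positions labelled A and B, respectively. Put t₃ = w(pₕ) and t₄ = t₃+1.

Define φ by these thresholds and the following multipliers, in this order:

$$\lambda_A=\frac{k_A}{2},\qquad\lambda_B=\frac{k_B}{3},\qquad\lambda_H=6\cdot5^{\kappa T}k_H,\qquad\lambda_C=\frac{6k_C}{5}.$$

The k's are positive integers coprime to 30. Choose them by the Chinese remainder theorem so that each multiplier is congruent modulo m to g(γ), where γ is the change of position made by its instruction.

Say that N *represents* (p,x,y,z) if N ≡ g(p) (mod m) and the exponents of 2, 3, 5 in N are x, y, z. The Chinese remainder theorem gives a computable representative of every configuration. For a representative N,

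$$\theta N\bmod M=w(p)+m\,(N\bmod6).$$

If xy = 0, this residue exceeds m, so φ selects $\lambda_C$. Otherwise it equals w(p). Then φ selects the multiplier named by the label of p, or is undefined if that label is *stop*. The selected product fails to be an integer exactly when the instruction is C and z = 0. Thus **on representatives, φ simulates the torus machine step for step**, including halting.

Now consider an arbitrary infinite orbit of φ. We claim that it uses $\lambda_H$. Otherwise the exponent of 5 never increases, so $\lambda_C$ is used only finitely often. After its last use, every step decreases the sum of the exponents of 2 and 3, which is impossible.

Let N be a term at which $\lambda_H$ is used. Since t₄ = t₃+1, we have θN ≡ w(pₕ) (mod M). Reducing modulo m gives

$$6\vartheta N\equiv6\vartheta g(p_h)\pmod m.$$

As 6ϑ is a unit, N represents a configuration at pₕ. By Lemmas 6(1) and 4(1), P has an infinite run. So if φ has any infinite orbit, then P has an infinite run.

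Next, let Nₙ be a representative of $(p_h,h+Ln,h,0)$. By Lemmas 4 and 6, its orbit is infinite if and only if P runs forever from n.

Apply Proposition 3 with r = 4 to obtain P\*, and put $n^*=N_n^\sharp$. Both assertions of Theorem 1 follow. Hardness follows from Theorem 0. Membership in Π⁰₂ holds because uniform halting says that for every input there is a halting time. ∎

## 4. Three primes

A *vector program* is a list v₁,…,vₖ ∈ ℤᵈ. From x ∈ ℕᵈ it moves to x+vₛ, for the first s such that x+vₛ ≥ 0. Taking prime exponents turns a Fractran program into a vector program. Primes that occur in no denominator can be omitted.

Let Δ ≥ 1 bound the absolute values of all entries. A coordinate of value at least Δ blocks no rule. Hence a run uses the same rules as a coordinate projection of the program for as long as all omitted coordinates are at least Δ.

A *pump* is a run segment x⁰,…,xⁿ, with n ≥ 1, such that δ = xⁿ−x⁰ ≥ 0 and every coordinate j with δⱼ > 0 stays at least Δ throughout the segment. The rule sequence of a pump repeats forever.

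We will show that every infinite run in dimension three contains a short pump. If some rule is nonnegative, the program halts nowhere. **We therefore assume that every rule has a negative entry.** Projections need not satisfy this assumption.

### 4.1 Drifts

**Lemma 8.** All cycles of a one-dimensional vector program use the same sequence of rules, up to rotation. If a cycle exists, then one passes through 0.

*Proof.* Subtract the minimum of a cycle from all its points. The rules used remain applicable, and rules that were inapplicable remain so. The result is a cycle through 0 with the same rule sequence. By determinism, there is at most one cycle through 0. ∎

Now let d = 3. Let I be the nonempty set of coordinates in which v₁ is negative, and put

$$S=\{x\in\mathbb N^3: x_i<2\Delta\text{ for some }i\in I\}.$$

A step using v₁ decreases all coordinates in I. A step using another rule starts with xᵢ < Δ for some i ∈ I, and so ends in S. Hence every infinite run enters S and stays there.

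For i ∈ I, let Pᵢ be the projection of the program to coordinate i. By the same argument, Pᵢ preserves [0,2Δ). If Pᵢ has a cycle, define its *drift* δⁱ ∈ ℤ³ to be the sum of the original vectors over one period. By Lemma 8 this is well defined, and the period is at most 2Δ. Thus

$$\delta^i_i=0,\qquad\|\delta^i\|_\infty\le2\Delta^2.$$

**Lemma 9.** Put K = 2Δ²+1. There is c ∈ {1,K,K²}³ such that c·δⁱ ≤ −1 for every drift δⁱ that has a negative entry.

*Proof.* For each such drift, choose j with $\delta^i_j<0$. Draw an arc j → l, where l is the coordinate other than i and j. The inequality $c_j\ge Kc_l$ implies c·δⁱ ≤ −1. It therefore suffices to choose the arcs so that they form an acyclic graph.

Different drifts give arcs on different pairs of vertices. A directed cycle can only arise if all three drifts exist and contribute arcs. In that case some rule has a nonnegative entry. Let vₛ be the first such rule. Name the coordinates i,j,l so that its i-entry is nonnegative and its l-entry is negative.

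The projection Pᵢ uses only the rules v₁,…,vₛ. All of them have negative l-entry, so $\delta^i_l<0$. There are two cases.

- If the j-entry of vₛ is negative, then also $\delta^i_j<0$. The arc for δⁱ may be drawn in either direction, and one direction avoids a directed triangle.
- If the j-entry is nonnegative, the same argument gives $\delta^j_l<0$. We may draw both l → j and l → i, which avoids a directed triangle. ∎

### 4.2 Short pumps

Put V(x) = c·x. One step changes V by at most ω = 3ΔK². Define

$$\Lambda(n)=n(2\omega n+3).$$

We use the following estimate.

> **(†)** Suppose Λ(n) consecutive steps follow an eventually periodic rule sequence, with preperiod and period at most n. If each period decreases V, then these steps together decrease V.

Indeed, the steps include at least 2ωn+1 full periods, each contributing at most −1. At most 2n other steps remain, and they contribute at most 2ωn.

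Define the following polynomials in Δ:

$$R_1=2\Delta+\Delta\Lambda(2\Delta),\qquad R_2=R_1+\Delta+4\Delta^2,\qquad \ell=\Lambda(R_2^2),$$

$$R_3=2\Delta+\Delta\ell,\qquad R_4=3K^2R_3+\omega(\ell+1).$$

**Proposition 10.** Every infinite run contains a pump of length at most R₄³.

*Proof.* Suppose an infinite run has no such pump. Discard an initial segment so that the run lies in S.

**Claim.** From every point x of the run with a coordinate at least R₃, the run reaches a smaller value of V within ℓ steps.

Name the coordinates so that $x_l\ge R_3$, i ∈ I and xᵢ < 2Δ. Let j be the third coordinate. Coordinate l stays at least 2Δ for the next ℓ steps.

*Case 1: xⱼ ≥ R₁.* For Λ(2Δ) steps, both j and l stay at least Δ. The run therefore follows Pᵢ, with preperiod and period at most 2Δ. If δⁱ ≥ 0, one period is a pump. So δⁱ has a negative entry, and Lemma 9 and (†) prove the claim.

*Case 2: xⱼ < R₁, and coordinates i,j stay below R₂ at all times 0,…,R₂².* For ℓ steps, the run follows the projection to i,j. This projection repeats a point by time R₂². The displacement over its period is zero in coordinates i and j. It is negative in coordinate l, since otherwise one period is a pump. Now (†) proves the claim.

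*Case 3: xⱼ < R₁, and one of i,j first reaches a value at least R₂ at a time t ≤ R₂².* Both coordinates started below R₁. Rename them, if necessary, so that the one reaching R₂ is j. Let s be the last time before t at which coordinate j is below R₁.

At times s+1,…,t, coordinates j and l are both at least 2Δ. Since the run lies in S, we have i ∈ I, and coordinate i is below 2Δ at these times. This part of the run follows Pᵢ.

Between times s+1 and t, coordinate j increases by more than 4Δ². This takes more than 4Δ steps, so Pᵢ has entered its cycle by time t. The segment consists of full periods and at most 4Δ other steps. Hence $\delta^i_j>0$.

If this cycle is continued from time t, coordinate j never falls below R₂−2Δ² ≥ Δ. The actual run therefore follows the cycle until time ℓ. As in Case 1, δⁱ must have a negative entry. Lemma 9 and (†), with n = R₂², finish the proof of the claim.

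Since V takes nonnegative integer values, the claim shows that the run reaches the box [0,R₃)³. Starting there, choose checkpoints as follows. From a checkpoint inside the box, take one step. From a checkpoint outside it, take at most ℓ steps to a smaller value of V.

By induction, every checkpoint has V < 3K²R₃+ω. Every later point of the run thus has V < R₄, and so lies in [0,R₄)³. A point repeats within R₄³ steps. This gives a pump with δ = 0, a contradiction. ∎

### 4.3 Proof of Theorem 2

We can obtain the vector program without factoring integers. Factor refinement [1] computes, in polynomial time, pairwise coprime integers greater than 1 such that every numerator and denominator is a product of their powers. At most three of these integers occur in denominators. For each such integer b, use as a coordinate the largest e for which bᵉ divides the current number. Every vector of coordinate values occurs. Add zero coordinates to the rules if necessary to reach dimension three. The bound Δ is at most the input length.

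If some rule is nonnegative, the program halts on no input. Otherwise Proposition 10 applies.

To decide halting on a given input, simulate the program until it halts or a pump appears. One of these must happen.

For uniform halting, consider a pump of length at most R₄³. In each coordinate whose minimum along the pump exceeds Δ, subtract a constant so that the minimum becomes Δ. This changes no choice of rule. The result is a pump starting in

$$[0,\ \Delta+\Delta R_4^3]^3.$$

So the program has an infinite run if and only if a pump of length at most R₄³ starts in this box. There are polynomially many starting points and lengths, and each can be checked in polynomial time. ∎

## 5. Consequences

**Corollary 11.** There is a fixed program of eight fractions over 2, 3, 5, 7 whose halting set is Σ⁰₁-complete. Every program over three primes has a decidable halting set.

*Proof.* Apply Theorem 1(1) to Conway's universal program. The second statement is part of Theorem 2. ∎

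Universality here is with respect to a computable input encoding, rather than the particular input and output convention of POLYGAME.

The generalised Collatz problem asks whether every positive integer reaches 1 under a given map that is affine on each residue class of some modulus.

**Corollary 12.** This problem is Π⁰₂-complete even for maps whose branches consist of the constant 1 and only four linear functions N ↦ λN.

*Proof.* Take φ from Section 3.4 and replace "undefined" by 1. The branch depends only on N mod 30M. The number 1 represents a configuration with x = y = z = 0, so φ(1) is undefined. Hence an orbit of the new map reaches 1 exactly when the corresponding φ-orbit is finite. By Section 3.4, this holds for every starting number exactly when P halts uniformly. ∎

Finally, [4, Section 4] translates a Fractran program into a lazy stream specification that is productive, under outermost-fair evaluation, exactly when the program halts uniformly. If d is the least common denominator, the specification uses $\mathsf{zip}_d$, possibly $\mathsf{mod}_d$, and at most one further mod symbol for each fraction. Theorems 1 and 2 therefore also sharpen the productivity theorem of [4].

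**Corollary 13.** Productivity of these specifications is Π⁰₂-complete even with one zip symbol, at most nine mod symbols, and all their indices dividing a power of 210. It is decidable for the specifications induced by programs in which d has at most three distinct prime factors.

## References

1. E. Bach, J. Driscoll and J. Shallit. Factor refinement. *Journal of Algorithms* 15 (1993), 199–222.
2. A. M. Ben-Amram. Mortality of iterated piecewise affine functions over the integers: decidability and complexity. *STACS 2013*, doi:10.4230/LIPIcs.STACS.2013.514. Journal version in *Computability* (2015).
3. J. H. Conway. FRACTRAN: a simple universal programming language for arithmetic. In *Open Problems in Communication and Computation*, Springer, 1987, 4–26.
4. J. Endrullis, C. Grabmayer and D. Hendriks. Complexity of Fractran and productivity. *CADE-22*, 2009. arXiv:0903.4366.
5. G. Fayolle, V. A. Malyshev and M. V. Menshikov. *Topics in the Constructive Theory of Countable Markov Chains*. Cambridge University Press, 1995.
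6. S. A. Kurtz and J. Simon. The undecidability of the generalized Collatz problem. *TAMC 2007*, LNCS 4484, 542–553.
7. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
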